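\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ceil}[1]{\lceil #1 \rceil}
\newcommand{\LAPS}{\mathrm{LAPS}}

\title{Nonclairvoyant Speed Scaling by Direct Charging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chan, Edmonds, Lam, Lee, Marchetti-Spaccamela and Pruhs proved that, under
the power function $P(s)=s^\alpha$, the nonclairvoyant algorithm LAPS is
$O(\alpha^3)$-competitive for total flow time plus energy. We give a short
elementary proof, which divides the flow time equally among the running
jobs. It needs no potential function, no duality and no convexity
inequality. For the same algorithm and parameters, and for every
$\alpha>1$, it gives their ratio divided by $\alpha$. With other parameters
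and one use of the AM--GM inequality, it gives the ratio $9$ for $\alpha=3$
and $O(\alpha^2/\log^2\alpha)$ for large $\alpha$.
\end{abstract}

\section{Introduction}

A processor with adjustable speed can shorten the wait of its jobs by
spending more energy. Its scheduler must decide which jobs to run and how
fast, and a common measure of these decisions is the total flow time plus
the energy used. A general-purpose scheduler knows neither the future
arrivals nor the sizes of the jobs that it holds. It is online and
\emph{nonclairvoyant}.

Chan et al.~\cite{CEL09} showed that such a scheduler can stay within a
constant factor of the optimum when speed $s$ requires power $s^\alpha$.
Their algorithm, a speed scaling version of Latest Arrival Processor Sharing
(LAPS), runs a fixed fraction of the active jobs, the newest ones, at a power
proportional to the number of active jobs. Their main theorem bounds its
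competitive ratio by $4\alpha^3(1+(1+\frac3\alpha)^\alpha)$. The proof
introduces a potential function built from the ranks of the jobs and their
remaining work in two schedules. It checks the potential at arrivals and
completions, bounds its derivative with Young's inequality, and treats two
cases according to how many running jobs lag behind the optimum.

The purpose of this paper is to prove that theorem without these steps. We
let the running jobs pay for the flow time in equal shares. Until the optimum
completes a job, the job pays at a bounded rate, which the flow time of the
optimum covers. If LAPS still runs the job later, then nearly all of the
current queue is at least as old as the job. So the queue was already nearly
this long whenever the optimum worked on the job. This lets us bound the later
payments by the energy of the optimum plus a fraction, less than one, of the
flow time of LAPS itself.

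Section~\ref{sec:upper} contains the complete proof. It also saves the factor
$\alpha$ that is lost in the case distinction of~\cite{CEL09}.
Section~\ref{sec:better}, which is not needed for the main theorem, derives
smaller ratios for other parameters. We do not revisit the lower bounds
of~\cite{CEL09}.

\subsection{Related results}
\label{subsec:survey}

Consider first a processor of fixed speed. There, no nonclairvoyant algorithm
is $O(1)$-competitive for total flow time~\cite{MPT}. Edmonds and
Pruhs~\cite{EP} introduced LAPS, and showed with a potential function that it
is $O(1)$-competitive when given slightly more speed than the optimum.

For flow plus energy, the rule of matching the power to the number of active
jobs is due to Albers and Fujiwara~\cite{AF}. Clairvoyant algorithms achieve
ratios that do not depend on the power function~\cite{BCP}, whereas
deterministic nonclairvoyant algorithms have ratio
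$\Omega(\alpha^{1/3-\epsilon})$~\cite{CEL09}. The journal
version~\cite{CEL11} of~\cite{CEL09} lowers the ratio for LAPS to $8$ for
$\alpha=2$, to $13$ for $\alpha=3$, and to $2\alpha^2/\ln\alpha$ for
$\alpha>3$. \cite{CLL} gives an $8\alpha^2$-competitive version for weighted
jobs. Sharing the processor among all active jobs is also competitive, with
ratio $10$ for $\alpha=3$~\cite{ALW,WAT}. These analyses use potential
functions. \cite{IKMP} obtains the ratio $O(\alpha^2)$, even for weighted jobs
on unrelated machines, using a smoothed variant of LAPS. That proof fits a
dual solution to a convex relaxation, following the method of~\cite{AGK}.

The argument closest to ours is the monotone price framework of J\"ager,
Lindermayr and Zondervan~\cite{JLZ}. It concerns flow time under speed
augmentation, without energy, and covers LAPS without a potential function.
On one machine, each job has a changing price given by its rank in the queue,
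and pays its price times its processing rate, up to a cap. Since prices never
rise, the payments of a job can be bounded by elapsed time up to a chosen
moment, and by work afterwards. \cite{JLZ} points to earlier forms of these
bounds and prices in the dual fitting proofs of~\cite{GGKS,IKMP}.

Lemma~\ref{lem:laps} below uses this same split into time and work, and we
claim no credit for it. The count of older jobs in that lemma and the exponent
$1-1/\alpha$ both occur in~\cite{CEL09}. Our simplification is to charge the
flow time itself. The payments then add up to the right total by definition,
so there are no prices to maintain, no caps, and no lower bound on the income
to prove. One fixed number per job replaces the ranks, and energy enters only
through the fact that a geometric mean is at most a maximum.

\subsection{Problem Definition and Notation}
\label{subsec:definitions}

Fix $\alpha>1$. An instance is a finite set of jobs, where job $j$ has release
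time $r(j)\ge0$ and size $p(j)>0$. A schedule chooses a speed $s(t)\ge0$ at
each time $t$ and divides it among the jobs, with free preemption. Job $j$ is
completed at the time $C(j)$ when it has received $p(j)$ units of work. It is
\emph{active} during $[r(j),C(j))$, and only active jobs can be processed. If
$n(t)$ is the number of active jobs, the total flow time and the energy are
\[
 F=\sum_j \bigl(C(j)-r(j)\bigr)=\int_0^\infty n(t)\,dt
 \qquad\text{and}\qquad
 E=\int_0^\infty s(t)^\alpha\,dt .
\]
A nonclairvoyant algorithm learns of job $j$ at time $r(j)$, and learns $p(j)$
only at time $C(j)$.

The subscript $a$ refers to the schedule of the algorithm. The subscript $o$
refers to an arbitrary schedule Opt of finite cost for the same instance; we
never use its optimality. The algorithm is \emph{$c$-competitive} if
$F_a+E_a\le c\,(F_o+E_o)$ for every instance and every such Opt.

\section{An $O(\alpha^2)$ Bound for LAPS}
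\label{sec:upper}

This section analyzes the algorithm of~\cite{CEL09}, which has parameters
$\delta\ge0$ and $0<\beta<1$.

\begin{quote}
{\bf Algorithm $\LAPS(\delta,\beta)$.}
Use speed $s_a(t)=(1+\delta)\,n_a(t)^{1/\alpha}$. Divide it evenly among the
$\ceil{\beta n_a(t)}$ most recently released active jobs, with job ids
deciding ties. We call these jobs \emph{running}.
\end{quote}

Since $\alpha>1$, the following statement implies the main theorem
of~\cite{CEL09}, which has $4\alpha^3$ in place of $4\alpha^2$.

\begin{theorem}\label{thm:main}
Let $\delta=\frac3\alpha$ and $\beta=\frac1{2\alpha}$. Then the competitive
ratio of $\LAPS(\delta,\beta)$ for total flow time plus energy is at most
$4\alpha^2\bigl(1+(1+\frac3\alpha)^\alpha\bigr)$.
\end{theorem}

The speed rule gives $E_a=(1+\delta)^\alpha F_a$, so we only have to bound
$F_a$. Note that $F_a$ is finite, because the speed is at least $1$ whenever a
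job is active. For each job $j$, let $m(j)$ be the shortest queue that LAPS
has during the life of $j$ in Opt, and let $W$ be the total work weighted
accordingly:
\[
 m(j)=\min\{\,n_a(t): r(j)\le t\le C_o(j)\,\},
 \qquad
 W=\sum_j p(j)\,m(j)^{1-1/\alpha}.
\]
We look at this work first as LAPS performs it, and then as Opt does.

\begin{lemma}\label{lem:laps}
$\displaystyle
 F_a\le\frac{F_o}{\beta}+\frac{W}{(1+\delta)(1-\beta)^{1-1/\alpha}}$.
\end{lemma}

\begin{proof}
Flow time accrues at rate $n_a(t)$. Charge it to the running jobs in equal
shares, so that all charges add up to $F_a$. The speed is divided in the same
shares. Hence a running job pays
\[
 \frac{n_a(t)}{\ceil{\beta n_a(t)}}\le\frac1\beta
 \ \text{ per unit of time,}
 \qquad\text{which is}\qquad
 \frac{n_a(t)}{s_a(t)}=\frac{n_a(t)^{1-1/\alpha}}{1+\delta}
 \ \text{ per unit of work.}
\]
By the first formula, job $j$ pays at most $(C_o(j)-r(j))/\beta$ up to time
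$C_o(j)$.

Suppose that $j$ is running at a time $t>C_o(j)$. Job $j$ and the active jobs
that are not running make up
$n_a(t)-\ceil{\beta n_a(t)}+1\ge(1-\beta)n_a(t)$ jobs. All of them were
released by time $r(j)$ and are unfinished at time $t$, so they were active in
LAPS throughout $[r(j),C_o(j)]$. Therefore $n_a(t)\le m(j)/(1-\beta)$. Job $j$
receives at most $p(j)$ units of work after $C_o(j)$, and by the second
formula it pays at most
\[
 \frac{p(j)\,m(j)^{1-1/\alpha}}{(1+\delta)(1-\beta)^{1-1/\alpha}}
\]
for them. Adding the two bounds and summing over $j$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:opt}
$\displaystyle
 W\le\int_0^\infty n_a(t)^{1-1/\alpha}\,s_o(t)\,dt\le F_a+E_o$.
\end{lemma}

\begin{proof}
Opt performs all $p(j)$ units of job $j$ at times $t\in[r(j),C_o(j)]$, and at
these times $m(j)\le n_a(t)$. This gives the first inequality. For the second,
integrate
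\[
 n_a^{1-1/\alpha}\,(s_o^\alpha)^{1/\alpha}
 \le\max\{n_a,s_o^\alpha\}\le n_a+s_o^\alpha. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the given parameters,
\[
 (1+\delta)(1-\beta)^{1-1/\alpha}
 \ge\Bigl(1+\frac3\alpha\Bigr)\Bigl(1-\frac1{2\alpha}\Bigr)
 =1+\frac1\alpha+\frac{3(\alpha-1)}{2\alpha^2}
 \ge\frac{\alpha+1}{\alpha}.
\]
So the two lemmas give $F_a\le2\alpha F_o+\frac{\alpha}{\alpha+1}(F_a+E_o)$.
As $F_a$ is finite, this rearranges to
\[
 F_a\le2\alpha(\alpha+1)F_o+\alpha E_o\le4\alpha^2(F_o+E_o).
\]
Finally, $F_a+E_a=\bigl(1+(1+\frac3\alpha)^\alpha\bigr)F_a$.
\end{proof}

\section{Smaller Competitive Ratios}
\label{sec:better}

In this section we take $\delta=0$, so that the power equals the number of
active jobs. We keep Lemma~\ref{lem:laps}, and replace the second inequality
of Lemma~\ref{lem:opt} by the weighted AM--GM inequality
$x^{1-1/\alpha}y^{1/\alpha}\le(1-\frac1\alpha)x+\frac1\alpha y$ for
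$x,y\ge0$. This is the case of Young's inequality used in~\cite{CEL09}.

\begin{theorem}\label{thm:general}
Let $0<\beta<1$, $\mu=(\beta/\alpha)^{1/(\alpha-1)}$ and
$\kappa=\frac{1-1/\alpha}{1-\beta}\,\mu$. If $\kappa<1$, then $\LAPS(0,\beta)$
is $\frac{2}{\beta(1-\kappa)}$-competitive.
\end{theorem}

\begin{proof}
Take $x=\mu n_a/(1-\beta)$ and
$y=\mu^{1-\alpha}s_o^\alpha=\alpha s_o^\alpha/\beta$. Then
\[
 \Bigl(\frac{n_a}{1-\beta}\Bigr)^{1-1/\alpha}s_o
 =x^{1-1/\alpha}y^{1/\alpha}
 \le\kappa\,n_a+\frac{s_o^\alpha}{\beta}.
\]
Integrate this over time. With Lemma~\ref{lem:laps} and the first inequality
of Lemma~\ref{lem:opt}, we get $F_a\le(F_o+E_o)/\beta+\kappa F_a$. The claim
follows because $F_a+E_a=2F_a$.
\end{proof}

Two choices of $\beta$ improve on the ratios $8$, $13$ and
$O(\alpha^2/\log\alpha)$ of~\cite{CEL11}.

\begin{corollary}
The algorithm $\LAPS(0,\frac1\alpha)$ is $\frac{16}3$-competitive for
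$\alpha=2$ and $9$-competitive for $\alpha=3$. For every $\alpha>1$, the
algorithm $\LAPS(0,1-\alpha^{-1/(2\alpha)})$ is
$2\bigl(1+\frac{2\alpha}{\ln\alpha}\bigr)^2$-competitive.
\end{corollary}

\begin{proof}
For $\beta=1/\alpha$ we have $\kappa=\alpha^{-2/(\alpha-1)}$. This is $1/4$
for $\alpha=2$ and $1/3$ for $\alpha=3$, and Theorem~\ref{thm:general} gives
the first claim.

For $\beta=1-\alpha^{-1/(2\alpha)}$ we have
$\mu\le\alpha^{-1/\alpha}=(1-\beta)^2$. Hence $\kappa\le1-\beta$, and the
ratio is at most $2/\beta^2$. With $z=\frac{\ln\alpha}{2\alpha}$, we have
$\frac1\beta=1+\frac1{e^z-1}\le1+\frac1z$.
\end{proof}

\section{Conclusion}

The competitiveness of LAPS for flow plus energy follows from two facts. Many
jobs run at once, so none of them pays much per unit of time. A running job is
among the newest in the queue, so the queue has never been much shorter since
its release.

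The best deterministic nonclairvoyant ratio lies between
$\Omega(\alpha^{1/3-\epsilon})$ and $O(\alpha^2/\log^2\alpha)$, and we do not
know its true order. Chan et al.\ also asked for an analysis of Shortest
Elapsed Time First with speed scaling. Neither of the two facts holds for that
policy, so the present argument does not apply to it.

\begin{thebibliography}{99}

\bibitem{AF}
S.~Albers and H.~Fujiwara.
Energy-efficient algorithms for flow time minimization.
\emph{ACM Transactions on Algorithms}, 3(4), 2007.

\bibitem{AGK}
S.~Anand, N.~Garg, and A.~Kumar.
Resource augmentation for weighted flow-time explained by dual fitting.
In \emph{SODA}, 2012.

\bibitem{ALW}
L.~L.~H. Andrew, M.~Lin, and A.~Wierman.
Optimality, fairness, and robustness in speed scaling designs.
In \emph{SIGMETRICS}, 2010.

\bibitem{BCP}
N.~Bansal, H.-L. Chan, and K.~Pruhs.
Speed scaling with an arbitrary power function.
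\emph{ACM Transactions on Algorithms}, 9(2), Article 18, 2013.

\bibitem{CEL09}
H.-L. Chan, J.~Edmonds, T.-W. Lam, L.-K. Lee, A.~Marchetti-Spaccamela, and
K.~Pruhs.
Nonclairvoyant speed scaling for flow and energy.
In \emph{STACS}, pages 255--264, 2009. arXiv:0902.1260.

\bibitem{CEL11}
H.-L. Chan, J.~Edmonds, T.-W. Lam, L.-K. Lee, A.~Marchetti-Spaccamela, and
K.~Pruhs.
Nonclairvoyant speed scaling for flow and energy.
\emph{Algorithmica}, 61(3), 2011.

\bibitem{CLL}
S.-H. Chan, T.-W. Lam, and L.-K. Lee.
Non-clairvoyant speed scaling for weighted flow time.
In \emph{ESA}, 2010.

\bibitem{EP}
J.~Edmonds and K.~Pruhs.
Scalably scheduling processes with arbitrary speedup curves.
\emph{ACM Transactions on Algorithms}, 8(3), Article 28, 2012.

\bibitem{GGKS}
N.~Garg, A.~Gupta, A.~Kumar, and S.~Singla.
Non-clairvoyant precedence constrained scheduling.
In \emph{ICALP}, 2019. arXiv:1905.02133.

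\bibitem{IKMP}
S.~Im, J.~Kulkarni, K.~Munagala, and K.~Pruhs.
SelfishMigrate: A scalable algorithm for non-clairvoyantly scheduling
heterogeneous processors.
In \emph{FOCS}, 2014. arXiv:1404.1943.

\bibitem{JLZ}
S.~J\"ager, A.~Lindermayr, and B.~Zondervan.
Nonclairvoyant polytope scheduling via monotone prices.
Preprint, arXiv:2612.44681.

\bibitem{MPT}
R.~Motwani, S.~Phillips, and E.~Torng.
Nonclairvoyant scheduling.
\emph{Theoretical Computer Science}, 130(1):17--47, 1994.

\bibitem{WAT}
A.~Wierman, L.~L.~H. Andrew, and A.~Tang.
Power-aware speed scaling in processor sharing systems: Optimality and
robustness.
\emph{Performance Evaluation}, 69(12), 2012.

\end{thebibliography}

\end{document}
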